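\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\ve}{\varepsilon}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title[Two weight commutators for elliptic operators]{Two weight commutators and Muckenhoupt weights for elliptic operators with Dirichlet or Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification:} 42B20, 42B35, 35J25.}

\begin{abstract}
Let $L=-\operatorname{div}A\nabla$ have real, symmetric, bounded measurable coefficients, on $\R^n$ or on the domain above a Lipschitz graph, with Dirichlet or Neumann boundary condition. For $1<p<\infty$ we determine all weights for which the Riesz transform $\nabla L^{-1/2}$ is bounded on weighted $L^p$. They form a Muckenhoupt type class $A^p_L$ defined through the heat kernel. For $\mu,\lambda\in A^p_L$ we prove that the $L^p_\mu\to L^p_\lambda$ norm of the commutator of a function $b$ with any one component of $\nabla L^{-1/2}$ is comparable to a weighted BMO norm of $b$ which does not depend on $L$. For no other pair of weights does the upper bound hold for all components. This extends the theorem of Duong, Holmes, Li, Wick and Yang on the Neumann Laplacian of the half space.
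\end{abstract}

\maketitle

\section{Introduction and Statement of Main Results}

Two theorems govern the weighted theory of the classical Riesz transforms. The first goes back to Hunt, Muckenhoupt and Wheeden \cite{HMW} and says that the admissible weights are exactly the $A^p$ weights. The second goes back to Coifman, Rochberg and Weiss \cite{CRW} and Bloom \cite{B}, and identifies the norm of a commutator with a BMO norm. We prove both for the Riesz transforms of elliptic operators with rough coefficients.

\subsection{Background and Main Results}

Let $1<p<\infty$, $\mu,\lambda\in A^p$ and $\nu=\mu^{1/p}\lambda^{-1/p}$. Holmes, Lacey and Wick \cite{HLW} showed that the vector $R$ of Riesz transforms on $\R^n$ satisfies
\begin{equation}\label{bloom}
\|[b,R]:L^p_\mu\to L^p_\lambda\|\approx\|b\|_{\BMO_\nu},
\end{equation}
where $\BMO_\nu$ is the space of Muckenhoupt and Wheeden \cite{MW}. Duong, Holmes, Li, Wick and Yang \cite{DHLWY} raised three questions about the operators $\nabla L^{-1/2}$:
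\begin{itemize}
\item whether \eqref{bloom} survives when $L$ is not the Laplacian;
\item which BMO space should appear;
\item whether $L$ has its own class of weights for which \eqref{bloom} holds.
\end{itemize}
Their main theorem is \eqref{bloom} for each Riesz transform of the Neumann Laplacian on $\R^n_+$ with weights in $A^p(\R^n_+)$, and for the direct sum $\Delta_N$ of the Neumann Laplacians of the two half spaces. They also showed that for the Dirichlet Laplacian, the BMO space defined by the semigroup does not characterize bounded commutators.

The lower bound in \eqref{bloom} has since been extended to singular integrals with pointwise non-degenerate kernels \cite{LOR,Hy}, also on spaces of homogeneous type \cite{DGKLWY}. Lerner, Lorist and Ombrosi \cite{LLO} proved upper bounds for operators with a limited range of exponents, for Muckenhoupt weights satisfying a reverse H\"older condition. Closest to our aim is the work of Li, Liang, Wen and Wu \cite{LLWW}. They treat the Bessel Riesz transform on the half line for all the weights of Andersen and Kerman \cite{AK}, by conjugating it to a Calder\'on--Zygmund operator.

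With rough coefficients or a rough boundary, $\nabla L^{-1/2}$ is in general not a Calder\'on--Zygmund operator, and it may be unbounded on $L^p$ for $p>2$. Unweighted boundedness was characterized by Shen \cite{Sh}, and on manifolds in \cite{ACDH}. Auscher and Martell \cite{AM} gave sufficient conditions on a weight, together with one weight upper bounds for commutators. We are not aware of an earlier characterization of the weights for these operators, nor of a lower bound for their commutators, even without weights.

Our setting is the following. Let $n\ge1$, and let $\Omega$ be $\R^n$ or $\{x_n>\kappa(x')\}$ with $\kappa$ Lipschitz (a half line if $n=1$). Let $A$ be a real symmetric measurable matrix with
\[
\Lambda^{-1}|z|^2\le A(x)z\cdot z\le|z|^2 .
\]
The upper constant is only a normalization. Let $L$ be the self-adjoint operator given by the form $\int A\nabla u\cdot\nabla \bar v$ on $V=W^{1,2}(\Omega)$ (Neumann case, which includes $\Omega=\R^n$) or on $V=W^{1,2}_0(\Omega)$ (Dirichlet case). Put $R=\nabla L^{-1/2}$, and $R_e=e\cdot R$ for a unit vector $e$.

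The map $\Psi(x)=(x',x_n-\kappa(x'))$ is bi-Lipschitz and preserves measure. A \emph{cube} $Q$ of side $\ell(Q)$ is the preimage under $\Psi$ of an axis-parallel cube of that side contained in $\R^n_+$. For $\Omega=\R^n$ it is an ordinary cube. We write $\av f_Q$ for the average over $Q$, and $\av f_{s,Q}=\av{|f|^s}_Q^{1/s}$. A \emph{weight} is any measurable $w$ with $0<w<\infty$ a.e. Throughout, $1<p<\infty$, $q=p/(p-1)$ and $w'=w^{1-q}$.

\begin{definition}
For $r>0$ let
\[
\beta_r=r^{n/2}\sup_f|e^{-r^2L}f|,\qquad \gamma_r=r^{1+n/2}\sup_f|\nabla e^{-r^2L}f|,
\]
where $f$ runs over a countable dense subset of the unit ball of $L^2(\Omega)$. A weight $w$ belongs to $A^p_L$ if
\[
[w]_{A^p_L}:=\sup_Q\ \av{\gamma_{\ell(Q)}^p\,w}_Q\,\av{\beta_{\ell(Q)}^q\,w'}_Q^{p-1}<\infty .
\]
\end{definition}

Up to the powers of $r$, $\beta_r(x)$ and $\gamma_r(x)$ are comparable to the $L^2(dy)$ norms of the heat kernel $p_{r^2}(x,y)$ and of its gradient in $x$. For the Laplacian on $\R^n$ they are constant, and $A^p_L=A^p$.

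\begin{theorem}\label{t:weights}
For a weight $w$ the following are equivalent.
\begin{enumerate}
\item[(a)] $w\in A^p_L$.
\item[(b)] $\|Rf\|_{L^p_w}\le C\|f\|_{L^p_w}$ for all $f\in L^2$.
\item[(c)] $\|\one_{\{f=0\}}Rf\|_{L^p_w}\le C\|f\|_{L^p_w}$ for all $f\in L^2$.
\end{enumerate}
These conditions imply $\log w\in\BMO$.
\end{theorem}

For $\mu,\lambda\in A^p_L$ the weight $\nu$ need not be integrable on cubes, but $\nu^\delta\in A^\infty$ for some $\delta\in(0,1]$. We set
\begin{equation}\label{defBMO}
\|b\|_{\BMO_\nu}=\sup_Q\inf_{c\in\mathbb C}\frac{\av{b-c}_{\delta,Q}}{\av\nu_{\delta,Q}} .
\end{equation}
All such $\delta$ give equivalent quantities (Lemma \ref{l:bmo}). If $\nu\in A^\infty$, for instance if $\mu,\lambda\in A^p$, we may take $\delta=1$ and obtain the Muckenhoupt--Wheeden space. For measurable $b$, the norm of a commutator is computed on those $f$ with $f,bf\in L^2$.

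\begin{theorem}\label{t:main}
Let $\mu,\lambda$ be weights and $\nu=\mu^{1/p}\lambda^{-1/p}$.
\begin{enumerate}
\item[(i)] If $\mu,\lambda\in A^p_L$, then for every measurable $b:\Omega\to\mathbb C$ and every unit vector $e$,
\[
c\|b\|_{\BMO_\nu}\le\|[b,R_e]:L^p_\mu\to L^p_\lambda\|\le\|[b,R]:L^p_\mu\to L^p_\lambda\|\le C\|b\|_{\BMO_\nu}.
\]
The constants depend only on $n,p,\Lambda,\|\nabla\kappa\|_\infty$, $[\mu]_{A^p_L}$, $[\lambda]_{A^p_L}$ and the choice of norm in \eqref{defBMO}.
\item[(ii)] Conversely, if $\|[b,R]:L^p_\mu\to L^p_\lambda\|\le C$ for all $b$ with $|b|\le\nu$, then $\mu,\lambda\in A^p_L$.
\end{enumerate}
\end{theorem}

Since $|b|\le\nu$ implies $\|b\|_{\BMO_\nu}\le1$, part (ii) shows that the class of weights in (i) cannot be enlarged. See \cite[Section 6]{LOR2} for other converses to Bloom's theorem.

Theorem \ref{t:main} answers the three questions for all our operators. The class of weights depends on the coefficients, the domain and the boundary condition, while the BMO space depends only on $\Omega$ and $\nu$. Theorems 1.1 and 1.2 of \cite{DHLWY} follow from the Neumann case with $A=I$ and $\kappa=0$. For the Dirichlet Laplacian on $\R^n_+$ we obtain \eqref{bloom} for an explicit class strictly larger than $A^p$; see Section \ref{s:half}.

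\subsection{Structure and Main Methods}

Section 2 replaces kernel estimates by a function $\Gamma_r$, a variant of $\gamma_r$ built from the wave equation, and proves that $\Gamma_t\ls\Gamma_r\av{\Gamma_t}_{CQ}$ on cubes $Q$ of side $r\le t$. This yields reverse H\"older inequalities, which we use in the spirit of \cite{Sh}. The same section contains a non-degeneracy property of $R_e$.

Section 3 treats the necessity of $A^p_L$. The difficulty is that $w$ need not be integrable on cubes, so that $R$ cannot simply be tested on smooth functions. We use instead a quantitative form of the antilocality of $L^{1/2}$. The qualitative argument, by finite propagation and analytic continuation in time, goes back to \cite{SG,Ma}.

Section 4 bounds local oscillations of the adjoint of $R$, using a Calder\'on--Zygmund decomposition with smoothing as in \cite{DM}. Section 5 proves the two theorems. There the upper bound follows Str\"omberg's sharp function argument (see \cite{J}) combined with Lerner's formula \cite{Le}, and the lower bound uses the median method of \cite{LOR,Hy}. Section 6 treats the half space.

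\section{Preliminaries}

\subsection{Cubes and weights}
For $a\ge1$, the cube $aQ$ is obtained by dilating $\Psi(Q)$ about its centre and then moving it upwards, if necessary, until it lies in $\R^n_+$. It contains all points of $\Omega$ within $c(a-1)\ell(Q)$ of $Q$. Put $M_sf=\sup_Q\av f_{s,Q}\one_Q$. By $\Psi$ and even reflection, the following standard facts hold for our cubes.

If $\log v\in\BMO$, write $v_Q=\exp\av{\log v}_Q$. This is multiplicative in $v$, and $v_Q\le\av v_{\delta,Q}$ for all $\delta>0$. By the John--Nirenberg and H\"older inequalities, for small $\delta$, some $d$, and all $P\subset Q$,
\begin{equation}\label{JN}
\av{v^{\pm1}}_{\delta,Q}\ls v_Q^{\pm1},\quad
v_Q\av f_{\delta,Q}\ls\av{vf}_{2\delta,Q},\quad
\Big(\frac{v_P}{v_Q}\Big)^{\pm1}\ls\Big(\frac{\ell(Q)}{\ell(P)}\Big)^d .
\end{equation}

A weight $\sigma$ is in $A^\infty$ if and only if, for some $c>0$,
\begin{equation}\label{Ainf}
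|\{x\in Q:\sigma(x)\ge c\av\sigma_Q\}|\ge c|Q|\quad\text{for all }Q .
\end{equation}
In that case $\log\sigma\in\BMO$, $\av\sigma_Q\approx\sigma_Q$, and $M_\delta$ is bounded on $L^q_\sigma$ for small $\delta$; see \cite[Chapter 7]{Gr}.

Finally, let $s>1$ and suppose $\av W_{s,Q}\ls\av W_{1,CQ}<\infty$ whenever $\ell(Q)\le t$. By Gehring's lemma \cite[Chapter V]{Gi} and \cite{IN}, there is $s_1>s$ such that for each $\delta>0$,
\begin{equation}\label{Gehring}
\av W_{s_1,Q}\ls\av W_{\delta,2Q}\qquad(\ell(Q)\ls t).
\end{equation}

\subsection{The heat kernel and the wave equation}
Let $h=1$ in the Neumann case. In the Dirichlet case let $h$ be the harmonic profile, a positive solution of $\operatorname{div}A\nabla h=0$ vanishing on $\partial\Omega$. Put $H(x,r)=\sup_{\Omega\cap B(x,r)}h$. We use the following results of Gyrya and Saloff-Coste \cite[Chapters 3--5]{GS}, which hold on unbounded inner uniform domains.

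First, $H(x,2r)\ls H(x,r)$, and $H(x,r)\ls h(x)$ if $B(x,2r)\subset\Omega$. Second,
\begin{equation}\label{Gauss}
\frac{e^{-C|x-y|^2/t^2}}{t^nH(x,t)^2}\ls\frac{p_{t^2}(x,y)}{h(x)h(y)}\ls\frac{e^{-c|x-y|^2/t^2}}{t^nH(x,t)^2}.
\end{equation}
Third, there is $\alpha>0$ such that, when $x$ is replaced by $z$ with $|x-z|\le t$, the middle term changes by at most $C(|x-z|/t)^\alpha$ times the right side.

The first property and \eqref{Ainf} give $h\in A^\infty$ and $h_Q\approx\sup_Qh\approx H(x,\ell(Q))$ for $x\in Q$. Since $\beta_r(x)^2=r^np_{2r^2}(x,x)$,
\begin{equation}\label{beta}
\beta_{\ell(Q)}\approx h/h_Q\quad\text{on }Q .
\end{equation}
Write $D=L^{1/2}$.

\begin{lemma}\label{l:mult}
There is an integer $k_0$ such that if $|m(\xi)|\ls(1+t^2\xi^2)^{-k_0}$ on $[0,\infty)$, then $U=m(D)f/h$ satisfies
\[
|U(x)|+\Big(\frac t{|x-z|}\Big)^\alpha|U(x)-U(z)|\ls\frac{\|f\|_2}{t^{n/2}H(x,t)}\qquad(|x-z|\ls t).
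\]
In particular $\|m(D)\|_{2\to\infty}+\|m(D)\|_{1\to2}\ls t^{-n/2}$.
\end{lemma}

\begin{proof}
For $m(D)=e^{-t^2L}$ this follows from the kernel bounds and the Cauchy--Schwarz inequality. Insert this case into
\[
(1+t^2L)^{-k_0}=c\int_0^\infty s^{k_0-1}e^{-s}e^{-st^2L}\,ds .
\]
As $H$ is doubling, only a fixed power of $s$ is lost near $0$, so the integral converges for large $k_0$. A general $m(D)$ is this operator composed with an operator bounded on $L^2$.
\end{proof}

Let $S$ be the adjoint of $R$ on $L^2$; both operators are real. If $(1+\xi)m(\xi)$ is bounded, we write $m(D)\nabla^*=Dm(D)S$ for the transpose of $\nabla m(D)$. Note that $Du=S(A\nabla u)$ for $u\in V$.

Say that an operator has \emph{radius} $r$ if it enlarges supports by at most $r$. By finite propagation speed \cite{Si}, $\cos(tD)$ has radius $|t|$. If $m(D)$ has radius $r$, so do $\nabla m(D)$ and $m(D)\nabla^*$. In particular $\sin(tD)S$ has radius $|t|$.

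Fix an even real function $\varphi(\xi)=\int a_0(s)\cos(s\xi)\,ds$ with $a_0\in C_c^\infty(-1,1)$ and $\int_0^\infty\varphi=1$, and put $\Theta(\xi)=\int_\xi^\infty\varphi$. Then $(I-\Theta(rD))S=\int_0^r\varphi(tD)\nabla^*dt$ has radius $r$. Therefore
\begin{equation}\label{off}
Sg=\Theta(rD)Sg=\int_r^\infty\varphi(tD)\nabla^*g\,dt\quad\text{where }\operatorname{dist}(\cdot,\operatorname{supp}g)>r .
\end{equation}

\subsection{Gradient estimates}
Let
\[
\Phi(\xi)=3\int_0^1(1-s)^2\cos(s\xi)\,ds=\frac{6(\xi-\sin\xi)}{\xi^3}.
\]
Then $0<\Phi\le1=\Phi(0)$ and $\Phi(\xi)\approx(1+\xi^2)^{-1}$. For an integer $k\ge1$ put
\[
T_r=\Phi(rD)^k,\qquad \Gamma_r=\Gamma_{r,k}=r^{1+n/2}\sup_f|\nabla T_rf|,
\]
with the supremum as before. The operator $T_r$ is an average of the operators $\cos(tD)$, $|t|\le kr$, so it has radius $kr$. From now on constants may depend on $k$.

Comparing multipliers, we see that $\gamma_r\ls\Gamma_r$, that $\Gamma_{r,k}$ decreases with $k$, and that $\Gamma_r\approx\Gamma_t$ if $r\approx t$. By duality,
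\begin{equation}\label{dual}
\|T_r\nabla^*g\|_2\le r^{-1-\frac n2}\int\Gamma_r|g|,\qquad
\|e^{-r^2L}\nabla^*g\|_2\le r^{-1-\frac n2}\int\gamma_r|g| .
\end{equation}

\begin{lemma}\label{l:local}
Let $k\ge k_0$ and $r=\ell(Q)$. For every weight $w$, every $g\in L^2$ supported in $Q$ and every $u\in V$,
\begin{gather}
\|\Gamma_{r,k+2k_0}\|_{L^p_w(Q)}\ls r^{1+n/2}\|\nabla T_r\|_{L^2\to L^p_w(Q)},\label{kernel}\\
\|T_rSg\|_2\ls r\|T_r\nabla^*g\|_2,\label{P1}\\
|\nabla T_r^2u|\ls\Gamma_r\av{|\nabla u|}_{CQ}\quad\text{a.e. on }Q.\label{P2}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{l:mult}, $\Phi(rD)^{k_0}$ has a kernel $\theta_y$ with $\|\theta_y\|_2\ls r^{-n/2}$. For $\|f\|_2\le1$, the function $f_1=\Phi(rD)^{k_0}f$ is bounded by $Cr^{-n/2}$. By finite propagation,
\[
\nabla\Phi(rD)^{k+2k_0}f=\int_{CQ}f_1(y)\,\nabla T_r\theta_y\,dy\quad\text{on }Q.
\]
Thus $\Gamma_{r,k+2k_0}\ls r\int_{CQ}|\nabla T_r\theta_y|\,dy$ on $Q$, and Minkowski's inequality gives \eqref{kernel}.

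Next let $F=T_r^j\nabla^*g$ with $j\in\{1,2\}$. We claim that
\begin{equation}\label{Poinc}
\Big|\int Fu\Big|\ls r\|F\|_{s'}\|\nabla u\|_{L^s(CQ)}\qquad(s=1,2).
\end{equation}
Choose $a$ so that $aQ$ contains the $(2k+1)r$-neighbourhood of $Q$, and hence the support of $F$. In the Dirichlet case, if $2aQ$ touches $\partial\Omega$, then $u$ vanishes on one of its faces, and \eqref{Poinc} follows from Poincar\'e's inequality.

In all other cases there is $\zeta\in V$ equal to $1$ on $aQ$. Then
\[
\zeta-\cos(tD)\zeta=\int_0^t\sin(\tau D)S(A\nabla\zeta)\,d\tau
\]
vanishes on $Q$ for $|t|\le2kr$. So $T^j_r\zeta=1$ on $Q$, and $\int F=\int g\cdot\nabla T_r^j\zeta=0$. Again \eqref{Poinc} follows from Poincar\'e's inequality.

Since $\int T_rSg\;Du=\int Fu$ for $j=1$, the case $s=2$ gives \eqref{P1}. For $j=2$ we have $\|F\|_\infty\ls r^{-1-n}\int\Gamma_r|g|$, by Lemma \ref{l:mult} and \eqref{dual}. As $g$ is arbitrary, the case $s=1$ gives \eqref{P2}.
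\end{proof}

\begin{lemma}\label{l:gauge}
There is $k_1\ge 3k_0$ such that for $k\ge k_1$, $x\in Q$ and $t\ge r=\ell(Q)$,
\begin{gather}
\av{\Gamma_r}_{2,Q}\ls1,\qquad \av{\gamma_t}_Q\gs\frac{rH(x,r)}{tH(x,t)},\label{G1}\\
\Gamma_t\ls\Gamma_r\av{\Gamma_t}_{CQ}\quad\text{a.e. on }Q,\label{G2}\\
v_Q\av{\Gamma_t}_{CQ}\ls\av{v\Gamma_t}_{C'Q}\quad\text{if }\log v\in\BMO.\label{G3}
\end{gather}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{kernel} with $p=2$ and $w=1$, because $\|\nabla\Phi(rD)\|_{2\to2}\ls1/r$.

For the second, take a smooth $\phi\ge0$ supported in the middle half of $Q$, with $\int\phi=1$ and $|\nabla\phi|\ls r^{-n-1}$. By \eqref{Gauss}, $\|e^{-s^2L}\phi\|_2\approx s^{-n/2}H(x,r)/H(x,s)$ for $s\ge r$. Hence, for a large constant $K$,
\[
\frac{H(x,r)}{t^{n/2}H(x,t)}\ls\|(e^{-t^2L}-e^{-K^2t^2L})\phi\|_2
\le K^2t^2\|e^{-t^2L}\nabla^*(A\nabla\phi)\|_2 .
\]
By \eqref{dual} the right side is at most $Ct^{1-n/2}r^{-1}\av{\gamma_t}_Q$.

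For \eqref{G2}, let $u=T_tf$ with $\|f\|_2\le t^{1+n/2}$. Write $u=T_r^2u+T_rm(D)f$, where
\[
m(\xi)=\big(1-\Phi(r\xi)^{2k}\big)\Phi(r\xi)^{-k}\Phi(t\xi)^k .
\]
The first term is handled by \eqref{P2}, since $|\nabla u|\le\Gamma_t$. For the second, note that $|m|\ls(r/t)^2(1+t^2\xi^2)^{1-k}$ for $\xi\le1/r$, and $|m|\ls(r/t)^{2k}$ for $\xi>1/r$. We apply Lemma \ref{l:mult} to the first part of $m$ and the spectral theorem to the second. On $Q$ this gives
\[
|\nabla T_rm(D)f|\le\frac{\Gamma_r}{r^{1+n/2}}\|m(D)f\|_{L^2(CQ)}
\ls\Gamma_r\Big(\frac{rH(x,r)}{tH(x,t)}+\Big(\frac rt\Big)^{2k-1-\frac n2}\Big).
\]
If $k_1$ is large, the doubling of $H$ and \eqref{G1} bound the bracket by $C\av{\Gamma_t}_Q$. This proves \eqref{G2}.

Now \eqref{G1} and \eqref{G2} give $\av{\Gamma_t}_{2,Q}\ls\av{\Gamma_t}_{CQ}$ for $\ell(Q)\le t$. So \eqref{G3} follows from \eqref{Gehring} and \eqref{JN}.
\end{proof}

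We assume $k\ge k_1$ from now on.

\subsection{Non-degeneracy of the Riesz transforms}

\begin{lemma}\label{l:nondeg}
There are constants $K\ge2$ and $\ve_0\in(0,\frac12)$ with the following property. Let $y_0\in\Omega$, $\rho>0$ and $|e|=1$, and suppose that $\Omega$ contains the tube
\[
\mathcal T=\{y_0+se+z:\ 2\rho\le s\le(K+2)\rho,\ |z|<\rho/\sqrt n\}.
\]
Then there are a set $E\subset\mathcal T$ with $|E|\gs\rho^n$ and a sign such that
\[
\pm S(ge)(y)\gs\frac{h(y)}{H(y_0,\rho)}\,\rho^{-n}\int g
\]
for all $y\in\Omega\cap B(y_0,\ve_0\rho)$ and all $0\le g\in L^2(E)$.
\end{lemma}

\begin{proof}
Write $H(t)=H(y_0,t)$, and $U_g=\rho^nH(\rho)S(ge)/h$ for $g\in L^2(\mathcal T)$. By \eqref{off}, Lemma \ref{l:mult}, \eqref{P1} and \eqref{dual}, for $|y-y_0|<\rho/2$,
\begin{equation}\label{Ug}
|U_g(y_0)|+\Big(\frac\rho{|y-y_0|}\Big)^\alpha|U_g(y)-U_g(y_0)|\le C_K\int\Gamma_\rho|g| .
\end{equation}
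So $U_g(y_0)=\int Gg$ for a real function $G$ on $\mathcal T$ with $|G|\le C_K\Gamma_\rho$. We show that $\int|G|\gs\rho^n$ if $K$ is large.

Take a smooth $\phi$ supported in $B(y_0+2\rho e,\rho/(2\sqrt n))$, with $0\le\phi\ls\rho^{-n}$ and $\int\phi=1$. Put $\phi_K=\phi(\cdot-K\rho e)$ and $\psi=-\int_0^{K\rho}\phi(\cdot-se)\,ds$. Then $\psi$ is supported in $\mathcal T$, $|\psi|\ls\rho^{1-n}$ and $-\partial_e\psi=\phi-\phi_K$. With $m(\xi)=\int_\xi^\infty e^{-s^2}ds$, the spectral theorem gives
\[
\frac{\sqrt\pi}2S(\psi e)=\int_0^{K\rho}e^{-t^2L}\phi\,dt-\int_0^{K\rho}e^{-t^2L}\phi_K\,dt+m(K\rho D)S(\psi e).
\]
Divide by $h$, evaluate at $y_0$, and call the three terms $I_1,I_2,I_3$. We have $\|\psi\|_2\ls K^{1/2}\rho^{1-n/2}$. So by \eqref{Gauss} and Lemma \ref{l:mult}, with constants independent of $K$,
\[
I_1\gs\int_\rho^{K\rho}\frac{H(\rho)\,dt}{t^nH(t)^2}\gs\frac{\rho^{1-n}}{H(\rho)},\qquad
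|I_2|+|I_3|\ls\frac{K^{(1-n)/2}\rho^{1-n}}{H(K\rho)} .
\]
If $n=1$, also $I_1\gs H(\rho)H(K\rho)^{-2}\log K$. Taking the geometric mean of the two lower bounds gives $I_1\gs\sqrt{\log K}/H(K\rho)$. So in every dimension we can fix $K$ with $|I_2|+|I_3|\le I_1/2$. Then $\int G\psi\gs\rho$, and therefore $\int|G|\gs\rho^n$.

Since $\int_{\mathcal T}\Gamma_\rho^2\ls\rho^n$, there is $E\subset\mathcal T$ with $|E|\gs\rho^n$ on which $G$ has one sign, $|G|\gs1$ and $\Gamma_\rho\ls1$. The conclusion follows from \eqref{Ug} if $\ve_0$ is small.
\end{proof}

\section{Muckenhoupt weights associated with $L$}

\begin{prop}\label{p:weights}
Suppose that $w$ satisfies {\rm(a)} or {\rm(c)} of Theorem \ref{t:weights}. Then $\sigma=h^qw'\in A^\infty$, and hence $\log w\in\BMO$. Moreover, there is $p_1>p$ such that for all large $k$,
\begin{equation}\label{bump}
\av{\Gamma_{\ell(Q)}w^{1/p}}_{p_1,Q}\ls w_Q^{1/p}\quad\text{for all }Q .
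\end{equation}
\end{prop}

\begin{proof}
By duality, (c) is equivalent to
\begin{equation}\label{cdual}
\|\one_{\{g=0\}}Sg\|_{L^q_{w'}}\ls\|g\|_{L^q_{w'}}\qquad(g\in L^2).
\end{equation}

\emph{Step 1: $\sigma\in A^\infty$.} Outside an arbitrarily small proportion of $Q$ we have $h\gs h_Q$. By \eqref{Ainf} it therefore suffices to show that
\begin{equation}\label{portion}
w'\gs h_Q^{-q}\av\sigma_Q\quad\text{on a subset of $Q$ of measure}\gs|Q| .
\end{equation}

Assume (a). By \eqref{G1}, $\gamma_{\ell(Q)}\gs1$ on a set $E\subset Q$ with $|E|\gs|Q|$. By \eqref{beta} and Chebyshev's inequality, $w\ls(h_Q^{-q}\av\sigma_Q)^{1-p}$ on half of $E$. This is \eqref{portion}.

Assume (c). The map $\Psi$ turns $L$ into a constant multiple of an operator of the same kind, and changes $|Rf|$ by a factor bounded above and below. So in this step we may suppose that $\Omega$ is $\R^n_+$ or $\R^n$. Let $\rho=\ell(Q)/(2K+6)$. Choose $y_0\in Q$ such that $B=\Omega\cap B(y_0,\ve_0\rho)$ satisfies $\sigma(B)\gs\sigma(Q)$, infinite values being allowed. For a suitable $e=n^{-1/2}(\pm1,\dots,\pm1)$, the tube of Lemma \ref{l:nondeg} lies in $Q$. Let $a$ be a median of $w'$ on the set $E$ of that lemma, and apply \eqref{cdual} to $\one_{E\cap\{w'\le a\}}e$. We get $h_Q^{-q}\sigma(B)\ls a|Q|$. As $w'\ge a$ on half of $E$, \eqref{portion} follows.

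Consequently $\av{\beta_{\ell(Q)}^qw'}_Q^{p-1}\approx w_Q^{-1}$, and so
\begin{equation}\label{char}
[w]_{A^p_L}\approx\sup_Qw_Q^{-1}\av{\gamma_{\ell(Q)}^pw}_Q .
\end{equation}

\emph{Step 2: low frequencies.} For a bounded $g$ supported in a cube $Q$ of side $r$, put
\[
N_Q(g)=r^{1-n/2}\|T_r\nabla^*g\|_2,\qquad \|g\|_Q=w_Q^{1/p}\av{gw^{-1/p}}_{q,Q}.
\]
By \eqref{JN} there is $d\ge0$ with $\|g\one_P\|_P\ls(\ell(Q)/\ell(P))^d\|g\|_Q$ for $P\subset Q$. Fix $k\ge k_1$ with $2k\ge n+d+2$. We claim that there is $c_0>0$ such that, for every $\ve>0$,
\begin{equation}\label{low}
r^{1-n/2}\|\one_{[0,c_0/r]}(D)\nabla^*g\|_2\le\ve N_Q(g)+C_\ve\|g\|_Q .
\end{equation}
Under (a) this follows at once from \eqref{dual}, \eqref{char} and H\"older's inequality.

Assume (c). Let $F=T_r\nabla^*g$ and $U=\chi(rD)F$, where $\chi$ is smooth and even, with $\one_{[-c_0,c_0]}\le\chi\le\one_{[-2c_0,2c_0]}$. It suffices to bound $r^{1-n/2}\|U\|_2$. Let $Q^*$ be a fixed dilate of $Q$ containing its $(k+3)r$-neighbourhood. Lemma \ref{l:mult} gives $\|U\|_\infty\ls(c_0/r)^{n/2}\|U\|_2$. So we can fix $c_0$ with $\|U\|_{L^2(Q^*)}\le\frac12\|U\|_2$. By finite propagation and the integrability of $\hat\chi$, there is $a_\ve$ with $\|U\|_{L^2(\Omega\setminus a_\ve Q)}\le\ve\|F\|_2$. With $Z=a_\ve Q\setminus Q^*$ we obtain
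\[
\|U\|_2\le2\ve\|F\|_2+2\|U\|_{L^2(Z)} .
\]

The functions $\xi\mapsto\int\psi(s)e^{is\xi}ds$ with $\psi\in C_c^\infty(-1,1)$ are dense in $C_0([0,\infty))$. Indeed, let a finite measure $\tau$ on $[0,\infty)$ annihilate them. Then $\int e^{iz\xi}d\tau(\xi)$ is holomorphic in the upper half plane, continuous up to $\R$, and zero on $(-1,1)$. Hence it vanishes identically, and $\tau=0$.

Choose such a function within $\ve$ of $\chi$ on $[0,\infty)$. Then $U$ differs from $\int\psi(s)e^{isrD}F\,ds$ by at most $\ve\|F\|_2$ in $L^2$. On $Z$ we have $\cos(srD)F=0$ for $|s|<1$. Since $F=DT_rSg$, integration by parts gives
\[
\int\psi(s)e^{isrD}F\,ds=\frac ir\int\psi'(s)\cos(srD)T_rSg\,ds\quad\text{on }Z .
\]
Let $Z'$ be the $(k+1)r$-neighbourhood of $Z$. It is at distance at least $2r$ from $Q$, and we have shown that
\begin{equation}\label{anti}
r^{1-n/2}\|U\|_2\le4\ve N_Q(g)+C_\ve r^{-n/2}\|Sg\|_{L^2(Z')} .
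\end{equation}

By \eqref{off}, Lemma \ref{l:mult} and \eqref{P1}, $|Sg|\ls N_Q(g)$ on $Z'$. Given $\eta>0$, \eqref{JN} shows that $w\le C_{\ve,\eta}w_Q$ on $Z'$ outside a set of measure $\eta r^n$. Using H\"older's inequality and \eqref{cdual} off that set, we get
\[
r^{-n}\int_{Z'}|Sg|^2\ls N_Q(g)\,r^{-n}\int_{Z'}|Sg|\ls N_Q(g)\big(\eta N_Q(g)+C_{\ve,\eta}\|g\|_Q\big).
\]
Choose $\eta$ small in terms of $\ve$ and apply Young's inequality. Then \eqref{anti} gives \eqref{low}, after renaming $\ve$.

\emph{Step 3: all frequencies.} Let $J\ge2$ be an integer. For $\xi>c_0/r$ we have $\Phi(Jr\xi)^k\le C_0J^{-2k}\Phi(r\xi)^k$, with $C_0$ independent of $J$. Let $P$ be one of the $J^n$ equal subcubes of a cube $P'$. Splitting the spectrum at $c_0/\ell(P)$ and using \eqref{low} with $\ve=J^{-2k}$, we find
\[
N_{P'}(g\one_P)\le(C_0+1)J^{1-2k}N_P(g\one_P)+C_J\|g\one_P\|_P .
\]
Let $a_l$ be the maximum of $N_P(g\one_P)$ over the $J^{ln}$ equal subcubes $P$ of $Q$. For a fixed $J\ge2(C_0+1)$, the triangle inequality and the choice of $k$ give
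\[
a_l\le\tfrac12J^{-d}a_{l+1}+CJ^{dl}\|g\|_Q .
\]
Since $a_l\ls\|g\|_\infty$, iteration yields $N_Q(g)\ls\|g\|_Q$. By duality,
\[
\|\nabla T_r\|_{L^2\to L^p_w(Q)}\ls r^{n/p-n/2-1}w_Q^{1/p}.
\]
Now replace $k$ by $k+2k_0$. Then \eqref{kernel} gives \eqref{bump} with $p$ in place of $p_1$.

\emph{Step 4: self-improvement.} Let $W=\Gamma_tw^{1/p}$. By \eqref{G2}, Step 3 and \eqref{G3},
\[
\av W_{p,P}\ls w_P^{1/p}\av{\Gamma_t}_{CP}\ls\av W_{C'P}\qquad(\ell(P)\le t).
\]
Take $t=\ell(Q)$. Then \eqref{Gehring} and Step 3 give $\av W_{p_1,Q}\ls\av W_{p,2Q}\ls w_Q^{1/p}$ for some $p_1>p$. The bound persists for larger $k$, since $\Gamma_{r,k}$ decreases with $k$.
\end{proof}

Define
\[
\cA_Qg=h_Q^{-1}\av{\Gamma_{\ell(Q)}|g|}_Q,\qquad \cM g=\sup_Q(\cA_Qg)\one_Q,
\]
and let $\cM_{Q}$ be the same supremum over subcubes of $Q$ only. In the situation of Proposition \ref{p:weights} put $s=p_1'<q$. H\"older's inequality gives
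\begin{equation}\label{holder}
\av{\Gamma_{\ell(Q)}|g|}_Q\ls w_Q^{1/p}\inf_QM_s(gw^{-1/p}).
\end{equation}
Since $h_Q^{-1}w_Q^{1/p}=\sigma_Q^{-1/q}$, for $G\ge0$ and small $\delta$ we have
\begin{equation}\label{geom}
\Big\|\sup_Q\big(h_Q^{-1}w_Q^{1/p}\inf_QG\big)\one_Q\Big\|_{L^q_\sigma}\le\|M_\delta(\sigma^{-1/q}G)\|_{L^q_\sigma}\ls\|G\|_q .
\end{equation}
These two estimates imply
\begin{equation}\label{max}
\|\cM g\|_{L^q_\sigma}\ls\|g\|_{L^q_{w'}} .
\end{equation}

\section{Weighted BMO and oscillation estimates}

In this section functions are real. Let $\omega_\eta(F;Q)$ be the infimum of those $\tau\ge0$ for which $|\{x\in Q:|F-c|>\tau\}|\le\eta|Q|$ for some $c$. Put $\eta_0=2^{-n-2}$ and $\omega=\omega_{\eta_0}$, and let $m_QF$ be a median of $F$ on $Q$. Lerner's formula \cite{Le}, in the form given in \cite{Hy2}, states that
\begin{equation}\label{Lerner}
|F-m_QF|\le2\sum_{P\in\mathcal S}\omega(F;P)\one_P\quad\text{a.e. on }Q .
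\end{equation}
Here $\mathcal S$ is a family of dyadic subcubes of $Q$ having pairwise disjoint subsets $E_P\subset P$ with $|E_P|\ge|P|/2$.

\begin{lemma}\label{l:bmo}
If $\delta\in(0,1]$ and $\nu^\delta\in A^\infty$, then
\[
\|b\|_{\BMO_\nu}\approx\sup_Q\nu_Q^{-1}\av{b-m_Qb}_{\delta,Q}\approx\sup_Q\nu_Q^{-1}\omega(b;Q).
\]
\end{lemma}

\begin{proof}
We have $\av\nu_{\delta,Q}\approx\nu_Q$. So the second quantity dominates the first, and the first dominates the third by Chebyshev's inequality. If the third equals $1$, then \eqref{Lerner} and the $A^\infty$ property give
\[
\int_Q|b-m_Qb|^\delta\ls\sum_{P\in\mathcal S}\int_P\nu^\delta\ls\sum_{P\in\mathcal S}\int_{E_P}\nu^\delta\le\int_Q\nu^\delta.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:FS}
Let $\sigma\in A^\infty$ and $hF\in L^2$. If $\omega(F;Q)\le\inf_QG$ for all $Q$, then $\|F\|_{L^q_\sigma}\ls\|G\|_{L^q_\sigma}$.
\end{lemma}

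\begin{proof}
Integrate \eqref{Lerner} against $u\sigma$, where $u\ge0$. Since $\sigma(P)\ls\sigma(E_P)$, the result is at most $C\int_QG\,(M^\sigma u)\,\sigma$, where $M^\sigma$ is the dyadic maximal operator of $Q$ with respect to $\sigma$. Hence $\|F-m_QF\|_{L^q_\sigma(Q)}\ls\|G\|_{L^q_\sigma}$. Apply this to $2^jQ$ and let $j\to\infty$. The medians tend to $0$, because $hF\in L^2$ and $h\gs h_Q$ on nine tenths of $2^jQ$. Fatou's lemma finishes the proof.
\end{proof}

\begin{prop}\label{p:osc}
Let $g\in L^2$ and $\eta,\delta\in(0,1)$. Let $Q_j=(2^jC)Q$, with $C$ such that $Q_j$ contains the $2^j\ell(Q)$-neighbourhood of $Q$. Then
\[
\omega_\eta(Sg/h;Q)\ls_{\eta,\delta}\av{\cM_{Q_0}g}_{\delta,Q_0}+\sum_{j\ge1}2^{-j\alpha}\cA_{Q_j}g .
\]
\end{prop}

\begin{proof}
Let $r=\ell(Q)$, $g_1=g\one_{Q_0}$ and $g_2=g-g_1$. On $Q$ we represent $Sg_2$ by the integral in \eqref{off}. For $2^{j-1}r\le t\le2^jr$, only $g_2\one_{Q_j}$ contributes to $\varphi(tD)\nabla^*g_2$ on $Q$. By Lemma \ref{l:mult} and \eqref{dual}, the quotient of this function by $h$ oscillates on $Q$ by at most $C2^{-j\alpha}t^{-1}\cA_{Q_j}g$. Integration in $t$ gives the series.

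For $g_1$, put $\tau=ah_Q\av{\cM_{Q_0}g}_{\delta,Q_0}$ with $a$ large; we may assume $0<\tau<\infty$. Select the maximal dyadic subcubes $P$ of $Q_0$ with $\av{\Gamma_{\ell(P)}|g|}_P>\tau$. Since $h_P\ls h_Q$, Chebyshev's inequality gives $\sum|P|\ls a^{-\delta}|Q|$. In particular $Q_0$ is not selected, and comparison with the parent of $P$ gives
\[
\int_P\Gamma_{\ell(P)}|g|\ls\tau|P| .
\]
Write $g_1=g_0+\sum g_P$ with $g_P=g\one_P$. By \eqref{G1} with $t=r$, differentiation at the $L^2$ Lebesgue points of $g$ shows that $|g_0|\ls\tau$. So $\|Sg_0\|_2\ls\tau|Q|^{1/2}$.

For $u\in V$, \eqref{P2} and the maximal theorem give
\[
\sum_P\Big|\int T^2_{\ell(P)}Sg_P\;Du\Big|\ls\tau\sum_P|P|\av{|\nabla u|}_{CP}\ls\tau\Big(\sum_P|P|\Big)^{1/2}\|Du\|_2 .
\]
Hence $\sum T^2_{\ell(P)}Sg_P$ converges in $L^2$, with norm at most $C\tau|Q|^{1/2}$.

It remains to treat $(I-T_\rho^2)Sg_P$, where $\rho=\ell(P)$. Outside $CP$ it equals
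\[
\int_\rho^\infty\varphi(tD)(I-T_\rho^2)\nabla^*g_P\,dt .
\]
The integrand is supported in a set of measure at most $Ct^n$. It has the form $m(D)T_\rho\nabla^*g_P$ with $|m(\xi)|\ls(\rho/t)^2(1+t^2\xi^2)^{-k_0}$. Also $\|T_\rho\nabla^*g_P\|_1\ls\tau|P|/\rho$, by \eqref{dual} and finite propagation. The $L^1\to L^2$ bound of Lemma \ref{l:mult} now gives
\[
\|(I-T_\rho^2)Sg_P\|_{L^1(\Omega\setminus CP)}\ls\frac{\tau|P|}\rho\int_\rho^\infty\Big(\frac\rho t\Big)^2dt=\tau|P| .
\]

Fix $a$ so that $\sum|CP|\le\eta|Q|/4$. By Chebyshev's inequality, $|Sg_1|\ls\tau$ and $h\gs h_Q$ on $Q$ outside a set of measure $\eta|Q|$. This completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{t:weights} and \ref{t:main}}

Since $R$ is real, it suffices to consider real functions and real symbols $b$.

\begin{proof}[\bf Proof of Theorem \ref{t:weights}]
Clearly (b) implies (c). Condition (c) implies (a) by \eqref{bump} and \eqref{char}, because $\gamma_r\ls\Gamma_r$.

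Assume (a), and let $\sigma=h^qw'$. Proposition \ref{p:osc} gives $\omega(Sg/h;Q)\ls\inf_QM_\delta\cM g$. For small $\delta$, Lemma \ref{l:FS} and \eqref{max} yield
\[
\|Sg\|_{L^q_{w'}}=\|Sg/h\|_{L^q_\sigma}\ls\|\cM g\|_{L^q_\sigma}\ls\|g\|_{L^q_{w'}} .
\]
This is the dual form of (b). The last assertion of the theorem is part of Proposition \ref{p:weights}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:main}]
\textbf{The upper bound.} Let $\|b\|_{\BMO_\nu}\le1$. Truncating $b$ does not increase this norm, and $\int[b,R]f\cdot g$ converges along the truncations when $f,bf,g,bg\in L^2$. So we may assume that $b$ is bounded.

Put $\sigma=h^q\mu'$, so that $\nu^q\sigma=h^q\lambda'$. By duality we must show, for $g\in L^2$ and $F=[b,S]g/h$, that
\begin{equation}\label{goal}
\|F\|_{L^q_\sigma}\ls\|g\|_{L^q_{\lambda'}} .
\end{equation}
Choose $k$ and $p_1$ so that \eqref{bump} holds for both weights, and let $s=p_1'$. Define
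\[
\cM^bg=\sup_Q\cA_Q\big((b-m_Qb)g\big)\one_Q .
\]
We first prove that
\begin{equation}\label{maxb}
\|\cM^bg\|_{L^q_\sigma}\ls\|g\|_{L^q_{\lambda'}} .
\end{equation}
Let $t=\ell(Q)$ and $G=M_s(g\lambda^{-1/p})$. We use \eqref{Lerner} and \eqref{G2}, then \eqref{holder} for $\lambda$, then \eqref{G3}, and finally H\"older's inequality with \eqref{bump} for $\mu$:
\begin{align*}
\int_Q\Gamma_t|b-m_Qb||g|
&\ls\sum_{P\in\mathcal S}|P|\,\nu_P\av{\Gamma_t}_{CP}\av{\Gamma_{\ell(P)}|g|}_P\\
&\ls\sum_{P\in\mathcal S}|E_P|\,\mu_P^{1/p}\av{\Gamma_t}_{CP}\inf_PG\\
&\ls\int_QM_1\big(\Gamma_t\mu^{1/p}\one_{C''Q}\big)\,G
\ls|Q|\,\mu_Q^{1/p}\inf_QM_sG .
\end{align*}
Now \eqref{maxb} follows from \eqref{geom} for $\mu$, since $s<q$.

Next we claim that, for small $\delta$ and all $Q$,
\begin{equation}\label{sharp}
\omega(F;Q)\ls\inf_QM_{4\delta}\big(\cM^bg+\nu\cM g+\nu|Sg|/h\big).
\end{equation}
Let $Q_j$ be as in Proposition \ref{p:osc} and $c=m_{Q_0}b$. Write
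\[
F=(b-c)Sg/h-S\big((b-c)g\big)/h .
\]
The function $B=M_\delta((b-c)\one_{Q_0})$ satisfies $\av B_{2\delta,Q_0}\ls\nu_{Q_0}$, by Lemma \ref{l:bmo}. So for any function $u$, the Cauchy--Schwarz inequality and \eqref{JN} give
\begin{equation}\label{Bu}
\av{Bu}_{\delta,Q_0}\ls\av{\nu u}_{4\delta,Q_0}.
\end{equation}
As $|b-c|\le B$ on $Q_0$, this controls $\omega_{\eta_0/2}$ of the first term of $F$.

To the second term we apply Proposition \ref{p:osc} with $\eta=\eta_0/2$. For $P\subset Q_0$ we have $|m_Pb-c|\ls\inf_PB$. Therefore
\[
\cM_{Q_0}\big((b-c)g\big)\ls\cM^bg+B\,\cM g,
\]
and \eqref{Bu} applies again. For the series, Lemma \ref{l:bmo} gives $|m_{Q_j}b-c|\ls\sum_{i\le j}\nu_{Q_i}$. For $i\le j$ we also have $\nu_{Q_i}\cA_{Q_j}g\le\av{\nu\cM g}_{4\delta,Q_i}$. Hence
\[
\cA_{Q_j}\big((b-c)g\big)\ls\inf_Q\cM^bg+(j+1)\inf_QM_{4\delta}(\nu\cM g).
\]
This is summable against $2^{-j\alpha}$, and \eqref{sharp} follows.

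By Lemma \ref{l:FS},
\[
\|F\|_{L^q_\sigma}\ls\|\cM^bg\|_{L^q_\sigma}+\|\cM g\|_{L^q_{h^q\lambda'}}+\|Sg\|_{L^q_{\lambda'}} .
\]
So \eqref{goal} follows from \eqref{maxb}, and from \eqref{max} and Theorem \ref{t:weights} for $\lambda$.

\medskip
\textbf{The lower bound.} Suppose that $\|[b,R_e]:L^p_\mu\to L^p_\lambda\|\le1$. We first show that there is $C_1$ such that, for every $\eta>0$,
\begin{equation}\label{interior}
\omega_\eta(b;P)\le C_\eta\nu_P\quad\text{if }\operatorname{dist}(P,\partial\Omega)\ge C_1\ell(P).
\end{equation}
Take $y_0\in P$ and $\rho\approx\ell(P)$ with $P\subset B(y_0,\ve_0\rho)$. If $C_1$ is large, Lemma \ref{l:nondeg} applies in the direction $e$, and $h\approx H(y_0,\rho)$ on $P$. Let $c$ be a median of $b$ on the set $E$ of that lemma.

Suppose that $|\{y\in P:b>c+\tau\}|>\eta|P|/2$ for some $\tau>0$. By \eqref{JN} we can find sets
\[
Y\subset\{y\in P:b>c+\tau\},\qquad X\subset\{x\in E:b\le c\},
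\]
with $|Y|\ge\eta|P|/4$ and $|X|\ge|E|/4$, on which $b$ is bounded, and such that $\mu\le C_\eta\mu_P$ on $Y$ and $\lambda'\ls\lambda'_P$ on $X$. We have
\[
-\int_X[b,R_e]\one_Y=\int_Y\Big((b-c)S(\one_Xe)+S\big((c-b)\one_Xe\big)\Big).
\]
By Lemma \ref{l:nondeg}, the two terms on the right have the same sign, and
\[
\tau|Y|\ls\mu(Y)^{1/p}\lambda'(X)^{1/q}\le C_\eta\nu_P|P| .
\]
Thus $\tau\le C_\eta\nu_P$. The set where $b<c-\tau$ is treated in the same way, and \eqref{interior} follows.

Now let $Q$ be arbitrary. Divide it into $J^n$ equal subcubes $P$. Discard a fixed number of the lowest layers, so that \eqref{interior} applies to $3P$ for each remaining $P$. Fix $J$ so that the discarded part has measure at most $\eta_0|Q|/2$. For each remaining $P$ there is then $c_P$ with $|b-c_P|\ls\nu_Q$ on $3P$, outside a set of measure $\eta_0|P|/2$. If $P$ and $P'$ are adjacent, then $P\subset3P\cap3P'$, and so $|c_P-c_{P'}|\ls\nu_Q$. The remaining cubes form a connected family of bounded size. Hence $\omega(b;Q)\ls\nu_Q$, and Lemma \ref{l:bmo} gives $\|b\|_{\BMO_\nu}\ls1$. The middle inequality in (i) is trivial, so (i) is proved.

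\medskip
\textbf{Part (ii).} Let $f,g\in L^2$ satisfy $|f||g|=0$. Suppose first that $\nu$ and $\nu^{-1}$ are bounded where $f$ or $g$ is non-zero. With $b_1=\nu\one_{\{g\ne0\}}$ and $b_2=\nu\one_{\{f\ne0\}}$ we have
\[
\int Rf\cdot g=\int[b_1,R]f\cdot\nu^{-1}g=-\int[b_2,R](\nu^{-1}f)\cdot g .
\]
Moreover $\|\nu^{-1}g\|_{L^q_{\lambda'}}=\|g\|_{L^q_{\mu'}}$ and $\|\nu^{-1}f\|_{L^p_\mu}=\|f\|_{L^p_\lambda}$. Therefore
\[
\Big|\int Rf\cdot g\Big|\le C\|f\|_{L^p_w}\|g\|_{L^q_{w'}}\quad\text{for $w=\mu$ and for $w=\lambda$}.
\]
Truncation removes the extra assumption on $\nu$. So both weights satisfy condition (c) of Theorem \ref{t:weights}, and they belong to $A^p_L$.
\end{proof}

\section{The Dirichlet and Neumann Laplacians on the half space}\label{s:half}

Let $A=I$ and $\Omega=\R^n_+$. Put $\phi=\cos$ in the Neumann case and $\phi=\sin$ in the Dirichlet case. By Plancherel's theorem,
\begin{align*}
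\beta_r(x)^2&\approx\int_{\R^n}\phi(x_n\xi_n/r)^2e^{-2|\xi|^2}d\xi,\\
\gamma_r(x)^2&\approx\int_{\R^n}\big(|\xi'|^2\phi(x_n\xi_n/r)^2+\xi_n^2\phi'(x_n\xi_n/r)^2\big)e^{-2|\xi|^2}d\xi .
\end{align*}

\emph{The Neumann Laplacian.} Here $\beta_r\approx1$ and $\gamma_r\ls1$, so $A^p(\R^n_+)\subset A^p_L$. For $\nu\in A^2(\R^n_+)$, the symbol space of \cite{DHLWY} consists of the functions whose even extensions lie in the Muckenhoupt--Wheeden space \cite[Section 6]{DHLWY}. This is our $\BMO_\nu$. Hence Theorem \ref{t:main} contains \cite[Theorem 1.1]{DHLWY}. Applied to each half space, it gives \cite[Theorem 1.2]{DHLWY} for $\Delta_N$.

For $n\ge2$ we have $\gamma_r\approx1$ and $A^p_L=A^p(\R^n_+)$. For $n=1$ we have $\gamma_r\approx\min(1,x/r)$ and the class is larger: it contains $x^a$ exactly when $-1-p<a<p-1$. This is the Bessel operator with parameter zero, the case excluded in \cite{LLWW}. The class also contains the bounded weight $(1+x)^{-3/2}$, which is not in $A^p$. So the assertion in \cite[Section 3]{DHLWY}, that boundedness of one Neumann Riesz transform forces the $A^p$ condition, should be restricted to the tangential transforms.

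\emph{The Dirichlet Laplacian.} Here $\gamma_r\approx1$ and $\beta_r\approx\min(1,x_n/r)$. So $w\in A^p_L$ if and only if
\[
\sup_Q\ \av w_Q\,\Big\langle\min\Big(1,\frac{x_n}{\ell(Q)}\Big)^q\,w'\Big\rangle_Q^{p-1}<\infty .
\]
For $w=x_n^a$ this means $-1<a<2p-1$, whereas $A^p$ requires $-1<a<p-1$. Riesz transform bounds for power weights beyond the $A^p$ range were obtained in \cite{LLRV}. By Theorem \ref{t:main}, the equivalence \eqref{bloom} holds for the Dirichlet Laplacian precisely when both weights satisfy the displayed condition. This is consistent with the counterexample in \cite{DHLWY}, which concerns the smaller BMO space defined by the Dirichlet semigroup.

\end{document}
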